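\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\e}{\mathbf{e}}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title{A short proof of the asymptotic formula for balanced words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We reprove Akiyama's asymptotic formulas for balanced words with restricted slope and
intercept. After a change in the order of summation, two geometric series take the place of
the large sieve. The general error term improves from $O(n^2(\log n)^{15/2})$ to
$O(n^2(\log n)^2)$.
\end{abstract}
\maketitle

\section{Introduction}
A finite word over $\{0,1\}$ is {\bf balanced} if the numbers of $1$'s in any two of its
factors of equal length differ by at most one. The balanced words of length $n$ are exactly
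the words $s_0s_1\dots s_{n-1}$ given by
$$
s_k=\lfloor (k+1)\alpha+\rho\rfloor-\lfloor k\alpha+\rho\rfloor
$$
for some {\bf slope} $\alpha\in[0,1]$ and {\bf intercept} $\rho\in[0,1)$, see
\cite[Chapter 2]{Lothaire}. There are $1+\sum_{j\le n}(n+1-j)\phi(j)$ of them, where $\phi$
is Euler's function \cite{Lipatov,Mignosi,Berstel-Pocchiola}.

Akiyama \cite{Akiyama} studied the number $B(n,t,u)$ of distinct words $s_0\dots s_{n-1}$
that arise from $\alpha\in[1-t,1]$ and $\rho\in[0,u)$. We assume $0<t,u\le1$, since
$B(n,t,u)\le 1$ when $tu=0$. His starting point is an exact formula, which extends one of
Yasutomi \cite{Yasutomi}. We state it with the sum over $m$ innermost, writing
$\langle x\rangle$ for the fractional part of $x$.

\begin{theorem}
\label{Count}
Let $C(i,j)$ be the number of integers $m$ with $j\le m\le n$ and $\langle mi/j\rangle<u$.
Then
$$
B(n,t,u)=1+\sum_{j=1}^n\ \sum_{\substack{0\le i<tj\\ (i,j)=1}} C(i,j).
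$$
\end{theorem}

Put $L(x)=(\log x)^{3/5}(\log\log x)^{-1/5}$. All constants implied by $O$ and $\ll$ are
absolute, and $c$ is a positive absolute constant whose value may change from line to line.
Our purpose is to give a short proof of the following result.

\begin{theorem}
\label{Main}
For $n\ge3$, uniformly in $t$ and $u$,
\begin{align}
\label{General}
B(n,t,u)&=\frac{tu}{\pi^2}n^3+O\left(n^2(\log n)^2\right),\\
\label{Full}
B(n,1,1)&=\frac{n^3+3n^2}{\pi^2}+O\left(n^2e^{-cL(n)}\right),\\
\label{Slope}
B(n,t,1)&=\frac{t}{\pi^2}n^3+O(n^2).
\end{align}
\end{theorem}

This is the main theorem of \cite{Akiyama}, where (\ref{General}) has the weaker error term
$O(n^2(\log n)^{15/2})$. The proof there, which is the only earlier one we know, obtains
(\ref{General}) by smoothing, separation of variables, a fourfold dyadic dissection and the
double large sieve of Bombieri and Iwaniec. It derives (\ref{Full}) by contour integration
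in the Vinogradov--Korobov zero-free region, and (\ref{Slope}) from an estimate of
Niederreiter \cite{Niederreiter:73}.

We observe that the condition $\langle mi/j\rangle<u$ depends only on $mi$ modulo $j$. When
it is detected by additive characters modulo $j$, the sum over $m$ is a geometric series,
and no cancellation is needed in the sums over $i$ and $j$. The formulas (\ref{Full}) and
(\ref{Slope}) both come from a single partial summation. We use no result of
\cite{Akiyama}. The only theorem quoted in the proof is the prime number theorem in the form
(\ref{PNT}), and (\ref{General}) does not need even that (Remark \ref{Elementary}).

The tools are classical. Section \ref{SecCount} condenses the cell counting of
\cite{Berstel-Pocchiola,Yasutomi,Akiyama}. Controlling Farey fractions through partial sums
of the M\"obius function, as in \S\ref{SecOne}, is the method of Niederreiter
\cite{Niederreiter:73} and Dress \cite{Dress}. In \S\ref{SecPre} and \S\ref{SecMain} we
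combine the completion method of P\'olya and Vinogradov \cite[Chapter 23]{Davenport} with an
average over the multiplier $i$, as in the theory of good lattice points
\cite{Korobov,Hlawka,Niederreiter:78}. Our contribution is to show that these tools suffice.

\section{Proof of Theorem \ref{Count}}
\label{SecCount}
Put $y=1-\alpha$. Since $s_0+\dots+s_{m-1}=m+\lfloor\rho-my\rfloor$, we have to count the
values of
$$
v(\rho,y)=\bigl(\lfloor\rho-my\rfloor\bigr)_{m=1}^n
$$
on $[0,u)\times[0,t]$. Let $R=(0,u)\times(0,t)$ and
$\Gamma_m=\{(\rho,y)\in R\mid\rho=\langle my\rangle\}$. On
$R\setminus(\Gamma_1\cup\dots\cup\Gamma_n)$ the level sets of $v$ are open and convex, so
they are the connected components of this set. We call them cells. The remaining points of
$[0,u)\times[0,t]$ give no new value. Indeed, for small $\eta>0$ we have
$v(\rho,0)=v(u/2,\eta)$, and $v(\rho,y)=v(\rho+\eta,y-\eta)$ if $y>0$, where the points on
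the right lie in cells. Thus $B(n,t,u)$ is the number of cells.

Start from the single cell $R$ and draw $\Gamma_1,\dots,\Gamma_n$ in turn. The set
$\Gamma_m$ consists of parallel chords of $R$, one rising from each point $(0,y)$ with
$0\le y<t$ and $my\in\Z$. A point of $\Gamma_m$ at height $y$ lies on an earlier
$\Gamma_\ell$ exactly when $(m-\ell)y\in\Z$. Such points cut the chords into pieces, and
each piece divides one existing cell in two.

Label each piece by the height of its lower end. The labels are distinct, and they are the
$y\in[0,t)$ such that $\langle my\rangle<u$ and $(m-\ell)y\in\Z$ for some $0\le\ell<m$. In
other words, they are the reduced fractions $i/j\in[0,t)$ with $j\le m$ and
$\langle mi/j\rangle<u$. Summing over $m\le n$ proves the theorem. \qed

\begin{ex}
For $t=1/2$ and $u=1/3$, the sets of labels for $m=1,2,3,4$ are $\{0\}$, $\{0\}$,
$\{0,1/3\}$ and $\{0,1/4\}$. Hence $B(4,1/2,1/3)=7$. The words are $1111$, $0111$, $1011$,
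$1101$, $1110$, $0101$ and $0110$.
\end{ex}

\begin{rem}
Our indexing from $s_0$ is the one that matches the partition and the counting formula of
\cite{Akiyama}. That formula also admits the fraction $i/j=t$ when $t<1$. This adds at most
$n$ to the sum, so Theorem \ref{Main} holds for either version.
\end{rem}

\section{Theorem \ref{Main} for $u=1$}
\label{SecOne}
Let $\mu$ be the M\"obius function and $M(x)=\sum_{k\le x}\mu(k)$. The prime number theorem
with the Vinogradov--Korobov error term states that
\begin{equation}
\label{PNT}
M(x)\ll xe^{-cL(x)}\qquad(x\ge3),
\end{equation}
see \cite{Walfisz} or \cite[Chapter 12]{Ivic}. Since $L$ is increasing for $x\ge5$ and
$e^{-cL(x)/2}\ll(\log x)^{-2}$, the integral
$$
I(K)=\int_K^\infty\frac{|M(x)-M(K)|}{x^2}\,dx
$$
is finite for every $K>0$, and $I(K)\ll e^{-cL(K)/2}$ for $K\ge5$.

From now on $N=n+1$. If $u=1$, then $C(i,j)=N-j$. By M\"obius inversion, the number of
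$i\in[0,tj)$ coprime to $j$ is $\sum_{kd=j}\mu(k)\lceil td\rceil$. As
$\sum_k\mu(k)/k^2=6/\pi^2$, Theorem \ref{Count} gives
\begin{equation}
\label{Moebius}
B(n,t,1)-1=\sum_{kd\le N}\mu(k)\lceil td\rceil(N-kd)
=\frac{tN^3}{\pi^2}+\sum_{k=1}^\infty\mu(k)f(k),
\end{equation}
where
$$
f(x)=\sum_{d\le N/x}\lceil td\rceil(N-dx)-\frac{tN^3}{6x^2}\qquad(x>0).
$$
The function $f$ is continuous, because the $d$-th term vanishes at $x=N/d$, and it tends
to $0$ at infinity. When $z=N/x$ is not an integer,
\begin{equation}
\label{Derivative}
f'(x)=\frac{tz^3}3-\sum_{d\le z}d\lceil td\rceil\ll z^2=\frac{N^2}{x^2}.
\end{equation}
Here we used $d\lceil td\rceil=td^2+O(d)$ for $z>1$, and $z^3<z^2$ for $z<1$. Inserting
$f(k)=-\int_k^\infty f'(x)\,dx$, we find for every $K>0$ that
\begin{equation}
\label{Tail}
\sum_{k>K}\mu(k)f(k)=-\int_K^\infty\bigl(M(x)-M(K)\bigr)f'(x)\,dx\ll N^2I(K).
\end{equation}
The interchange is justified since $f'(x)=tN^3/(3x^3)$ for $x>N$. With $K=1/2$,
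(\ref{Moebius}) and (\ref{Tail}) prove (\ref{Slope}).

Now let $t=1$. For $k\le N$, put $z=N/k$ and $q=\lfloor z\rfloor$. Then
$$
\frac{f(k)}k=\sum_{d=1}^q d(z-d)-\frac{z^3}6=\frac{q(q+1)(3z-2q-1)-z^3}6.
$$
The three factors $q$, $q+1$ and $3z-2q-1$ are each $z+O(1)$, and their sum is $3z$. Their
product is therefore $z^3+O(z)$, and so $f(k)\ll kz=N$. Using this for $k\le\sqrt N$ and
(\ref{Tail}) for the other terms, we get
$$
\sum_{k=1}^\infty\mu(k)f(k)\ll N^{3/2}+N^2I(\sqrt N)\ll n^2e^{-cL(n)},
$$
because $L(\sqrt N)\ge L(n)/2$ for large $n$. Since $N^3=n^3+3n^2+O(n)$, formula
(\ref{Full}) follows from (\ref{Moebius}).

\section{Preliminaries}
\label{SecPre}
Write $\e(x)=\exp(2\pi\sqrt{-1}\,x)$, and let $\|x\|$ be the distance from $x$ to the
nearest integer. A geometric series over any range of consecutive integers satisfies
\begin{equation}
\label{Geometric}
\biggl|\sum_{m=a}^{b}\e(mx)\biggr|\le\frac1{|\sin\pi x|}\le\frac1{2\|x\|}
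\qquad(x\notin\Z).
\end{equation}
We need the sum of this bound over the multiples of a fraction.

\begin{lem}
\label{Harmonic}
For integers $1\le h<j$,
$$
\sum_{\substack{0\le i<j\\ j\,\nmid\,hi}}\frac1{2\|hi/j\|}\le j(1+\log j).
$$
\end{lem}

\begin{proof}
Let $q=j/(h,j)$. Modulo $1$, the numbers $hi/j$ in the sum take each of the values
$1/q,\dots,(q-1)/q$ exactly $j/q$ times. Pairing $a/q$ with $1-a/q$, we see that the sum is
at most $(j/q)\sum_{1\le a\le q/2}q/a\le j(1+\log j)$.
\end{proof}

\section{Proof of Theorem \ref{Main}}
\label{SecMain}
It remains to prove (\ref{General}). Fix $j\le n$ and put $U=\lceil uj\rceil\le j$. The
inequality $\langle mi/j\rangle<u$ says that $mi$ is congruent modulo $j$ to one of
$0,1,\dots,U-1$. By orthogonality of characters,
$$
C(i,j)=\frac1j\sum_{h=0}^{j-1}\ \sum_{r=0}^{U-1}\e\Bigl(-\frac{hr}j\Bigr)
\sum_{m=j}^n\e\Bigl(\frac{hmi}j\Bigr).
$$
The term $h=0$ equals $(N-j)U/j$, which is within $n/j$ of $u(N-j)$. If $(i,j)=1$ and
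$1\le h<j$, then $j\nmid hi$, so (\ref{Geometric}) applies to both inner sums. Hence
$$
|C(i,j)-u(N-j)|\le\frac nj+\frac1j\sum_{h=1}^{j-1}\frac1{2\|h/j\|}\cdot\frac1{2\|hi/j\|}.
$$
Sum this over $i$. Applying Lemma \ref{Harmonic} first to the sum over $i$, and then with
multiplier $1$ to the sum over $h$, we obtain
$$
\sum_{\substack{0\le i<j\\(i,j)=1}}|C(i,j)-u(N-j)|\le n+j(1+\log j)^2.
$$
The bound remains true if we keep only the terms with $i<tj$. Summing over $j\le n$ and
using Theorem \ref{Count} for both $B(n,t,u)$ and $B(n,t,1)$, we arrive at
\begin{equation}
\label{Compare}
\bigl|B(n,t,u)-1-u\bigl(B(n,t,1)-1\bigr)\bigr|\le2n^2(1+\log n)^2.
\end{equation}
Together with (\ref{Slope}), this gives (\ref{General}) and completes the proof. \qed

\begin{rem}
\label{Elementary}
Formula (\ref{General}) is independent of (\ref{PNT}). Indeed, (\ref{Derivative}) gives
$f(k)\ll N^2/k$, while $|f(k)|\le N^3/k^2$ for $k>N$. So the series in (\ref{Moebius}) is
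trivially $O(n^2\log n)$, which is enough in view of (\ref{Compare}).
\end{rem}

\begin{rem}
No estimate uniform in $t$ and $u$ can have the error term $o(n^2\log n)$. To see this, take
$u=1/2$ and $t=n^{-1/2}$. Let $g(x)=1/2$ if $\langle x\rangle<1/2$, and $g(x)=-1/2$
otherwise, so that $\int_0^x g=\|x\|/2$. For $0<i/j<t$ the function $g(xi/j)$ has
$O(\sqrt n)$ jumps on $[j,N]$, whence
$$
C(i,j)-\frac{N-j}2=\int_j^N g\Bigl(\frac{xi}j\Bigr)dx+O(\sqrt n)
=\frac j{2i}\Bigl\|\frac{Ni}j\Bigr\|+O(\sqrt n).
$$
There are $O(n^{3/2})$ such fractions with $j\le n$, so these errors total $O(n^2)$, and the
fraction $0/1$ contributes $O(n)$. The main terms are nonnegative, and we keep those with
$i<\sqrt n/2$ and $N/2<j<N$. On $[N/2,N]$ the function $\|Ni/x\|$ has total variation $i$
and integral $Ni\int_i^{2i}\|z\|z^{-2}dz\ge N/16$. Its sum over each residue class modulo
$i$ is thus at least $N/(16i)-O(i)$. Summing over the $\phi(i)$ reduced classes and using
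(\ref{Slope}), we get for large $n$
$$
B(n,t,1/2)-\frac{tn^3}{2\pi^2}\ge\frac{N^2}{64}\sum_{1\le i<\sqrt n/2}\frac{\phi(i)}{i^2}-O(n^2)
\gg n^2\log n.
$$
\end{rem}

\end{document}
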